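\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
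\newcommand{\fq}{\mathfrak q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ux}{\underline x}
\newcommand{\uz}{\underline z}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\lE}{le}
\DeclareMathOperator{\Supp}{Supp}

\title{Deciding goodness of induced filtrations\\ over PBW-reduction-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rottner and Schulze compute the order filtration on a piece of a $V$-filtration, under several hypotheses on the algebra and provided that the result is good. We give an algorithm for all PBW-reduction-algebras and all weight vectors, and we decide whether an intersection of good weight filtrations is a good multifiltration. For coherent $\cD$-modules and a smooth subvariety of any codimension, we obtain an algorithm that always terminates: it decides whether the induced filtration is good and computes it if so. For holonomic modules, goodness is equivalent to regularity along the subvariety.

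\medskip\noindent
\emph{Keywords:} Gr\"obner basis, D-module, $V$-filtration, good filtration, PBW-algebra

\noindent\emph{MSC:} 13P10, 14F10, 16W70
\end{abstract}

\section*{Introduction}

A good filtration on a coherent $\cD_X$-module induces a filtration on every coherent $V_0\cD_X$-submodule, where $V_\bullet\cD_X$ is the $V$-filtration along a smooth subvariety. These induced filtrations enter the nearby and vanishing cycle functors of Hodge modules, and there they are good \citep{Saito}. For other modules they need not be good (see Example~\ref{irr}).

\citet{RS} treat their computation over a PBW-reduction-algebra $A$ with two weight vectors $\bw$ and $\bv$. Given an $A$-module $M$ with a good $\bw$-filtration and a finitely generated $F_0^\bv A$-submodule $V$, their main algorithm (Algorithm~4.12) computes generators of $F_\bullet V=F_\bullet M\cap V$. It has three limitations. It needs PBW-reduction data, which they compute only in special cases. It needs the inclusion $F_0^\bw A\subseteq F_0^\bv A$ and their Assumptions~3.1 and~4.1. Finally, it terminates only if $F_\bullet V$ is good, and it cannot detect the opposite case.

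We remove the first two limitations in general and the third for $\cD$-modules. PBW-reduction data are always computable (see Theorem~\ref{data}). This lets us work over a multi-Rees algebra, where one chain of submodules yields generators of $F_\bullet V$ whenever it is good, for arbitrary $A$, $\bw$ and $\bv$ (see Theorem~\ref{semi}). Here $F^\bv_0A$ carries the filtration defined by the two weights, which is the one used by Rottner and Schulze under their assumptions.

To detect failure we prove a dimension criterion. For any number of weight vectors on any PBW-reduction-algebra, an intersection of good filtrations is a good multifiltration if and only if no submodule is \emph{excessive} (see Theorem~\ref{crit}). This condition is decidable (see Corollary~\ref{dec}). Our main result (see Theorem~\ref{main}) concerns \emph{Euler pairs} of weight vectors. They include the order and $V$-filtration along any smooth subvariety. For such pairs the single filtration $F_\bullet V$ is good if and only if $AV$ has no excessive submodule. Thus goodness of $F_\bullet V$ is decidable for all coherent $\cD$-modules, holonomic or not. In the holonomic case it takes one dimension computation, and it is equivalent to regularity along the subvariety (see Corollary~\ref{hol}).

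One case remains open. Outside the class of Euler pairs we decide goodness of the whole bifiltration, but we do not know whether goodness of a single $F_\bullet V$ is decidable. The two properties can then differ (see Example~\ref{diff}).

The completion procedure in Section~\ref{s1} follows the diamond lemma of \citet{Bergman}. General procedures of this kind were developed by \citet{Apel}, and we claim no novelty for the technique. The dimension criterion is a noncommutative analogue of Grothendieck's finiteness theorem for first local cohomology \citep[Exp.~VIII]{SGA2}. It rests on Gabber's maximality principle in the form given by \citet{YZ}. \citet{Arcadias} calls a good bifiltration of a $\cD$-module nice if it is the intersection of its two filtrations. He tests a given bifiltration for this property and relates it to slopes. The implication from goodness to regularity in Corollary~\ref{hol} is close to his work. \citet{Sabbah} shows that a good multifiltration remains good when it is saturated along all rays of an adapted fan (see also \citealp{CG}). We intersect only the given filtrations, and then goodness can fail. The proof of Proposition~\ref{key} borrows from Sabbah's toric modifications and from the theory of slopes of \citet{Laurent87}. Recent algorithms such as those of \citet{LP} concern modules for which Hodge theory guarantees goodness. We know of no earlier decision procedure for it.

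\section{PBW-reduction-algebras}\label{s1}

Throughout, $\K$ is a field and modules are left modules. In algorithmic statements $\K$ is computable and monomial orderings can be evaluated. Statement numbers in \citet{RS} refer to the arXiv version.

\subsection{Computing PBW-reduction data}

Let $T=\K\langle x_1,\dots,x_n\rangle$ and let $\K[\ux]\subseteq T$ be the span of the standard monomials $\ux^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. Fix a monomial well-ordering $\prec$ on $\NN^n$. The exponent of a word counts the occurrences of each letter. For $0\ne f\in T$ let $\lE(f)$ be the largest exponent of a word in $f$. Let $T_{\prec\gamma}$ be the span of the words of exponent $\prec\gamma$.

\begin{dfn}[\citealp{RS}]
A \emph{commutation system} is a set
\[
S=\{s_{ij}=x_jx_i-c_{ij}x_ix_j-d_{ij}\mid i<j\},\qquad c_{ij}\in\K^*,\quad d_{ij}\in\K[\ux]\cap T_{\prec e_i+e_j}.
\]
For a finite set $I\subseteq\K[\ux]\setminus\{0\}$ put $L(I)=\bigcup_{g\in I}(\lE(g)+\NN^n)$. Then $(S,I,\prec)$ is a \emph{PBW-reduction datum} if $\lE(f)\in L(I)$ for all nonzero $f\in\langle S\cup I\rangle\cap\K[\ux]$. In this case $T/\langle S\cup I\rangle$ is a \emph{PBW-reduction-algebra}.
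\end{dfn}

Every quotient of $T/\langle S\rangle$ is a PBW-reduction-algebra, and these algebras are Noetherian. Given a datum, one can compute Gr\"obner bases, syzygies and intersections of submodules, and decide membership \citep[1.13, 1.19, 1.33, 1.37, 1.38]{RS}.

Let $\rho\colon T\to\K[\ux]$ be the linear map that repeatedly replaces the leftmost factor $x_jx_i$ with $j>i$ of a word by $c_{ij}x_ix_j+d_{ij}$. It is well defined by induction on the exponent and the number of inversions. A word of exponent $\gamma$ is sent into $\K^*\ux^\gamma+T_{\prec\gamma}$.

Let $S_\gamma$ and $I_\gamma$ be the spans of the products $mgm'$ of leading exponent $\gamma$, where $m,m'$ are words and $g\in S$ or $g\in I$, respectively. Put
\[
Z_\gamma=\sum_{\gamma'\prec\gamma}(S_{\gamma'}+I_{\gamma'})\subseteq T_{\prec\gamma},\qquad U_\gamma=S_\gamma+Z_\gamma.
\]
Multiplication by words on either side preserves the families $Z$ and $U$, with the corresponding shift of $\gamma$. We have $f-\rho(f)\in U_{\lE(f)}$, and hence $\rho(Z_\gamma)\subseteq Z_\gamma$.

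Consider the following pairs $(f,f')$. The two entries have a common leading exponent $\gamma$.
\begin{itemize}
\item[(T1)] $\bigl((c_{jk}x_jx_k+d_{jk})x_i,\ x_k(c_{ij}x_ix_j+d_{ij})\bigr)$ for $i<j<k$.
\item[(T2)] $(x_ig,\ gx_i)$ for $g\in I$ and $1\le i\le n$.
\item[(T3)] $(\ux^{\gamma-\lE(g)}g,\ \ux^{\gamma-\lE(g')}g')$ for $g,g'\in I$, where $\gamma$ is the componentwise maximum of $\lE(g)$ and $\lE(g')$.
\end{itemize}
The \emph{test polynomial} of such a pair is $\rho(f)-c\rho(f')$, where $c\in\K^*$ cancels the coefficient of $\ux^\gamma$. In (T1) we have $c=1$. Test polynomials lie in $\langle S\cup I\rangle\cap T_{\prec\gamma}$.

\begin{prp}\label{test}
If every test polynomial lies in the corresponding space $Z_\gamma$, then $(S,I,\prec)$ is a PBW-reduction datum.
\end{prp}

\begin{proof}
We first show that $\rho(U_\gamma)\subseteq Z_\gamma$. Consider $\sigma=ms_{ij}m'\in S_\gamma$ and its leading word $\mu=mx_jx_im'$. We use induction on the number of inversions of $\mu$. Let $S'_\gamma$ be spanned by the generators of $S_\gamma$ whose leading words have fewer inversions. Let $\sigma_0$ be the generator belonging to the leftmost descent of $\mu$. Then $\rho(\sigma_0)=0$, so it suffices to show that $\sigma-\sigma_0\in S'_\gamma+Z_\gamma$. We may assume that the two descents differ.

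If they are disjoint, write the two relations as $s_0=\ell_0-r_0$ and $s=\ell-r$, with $\mu=m_1\ell_0m_2\ell m_3$. Then
\[
\sigma-\sigma_0=m_1r_0m_2sm_3-m_1s_0m_2rm_3\in S'_\gamma+Z_\gamma.
\]
If they overlap, then $\sigma-\sigma_0=m_1(f-f')m_2$ for a pair of type (T1). Here $f-f'$ is the sum of $f-\rho(f)$, $\rho(f')-f'$ and the test polynomial. The rewriting steps of top exponent in the first two terms involve words with at most two inversions, whereas the overlap has three. So again $\sigma-\sigma_0\in S_\gamma'+Z_\gamma$.

Next we show that the generators of $I_\gamma$ are proportional modulo $U_\gamma$. For elements of leading exponent $\gamma$ write $f\sim f'$ if $f-cf'\in U_\gamma$ for some $c\in\K^*$. This relation is preserved under multiplication by words. By hypothesis it holds for the pairs (T2) and (T3). A word $m$ of exponent $\beta$ lies in $\K^*\ux^\beta+S_\beta+T_{\prec\beta}$, so $mg\sim\ux^\beta g$ for $g\in I$. Moving letters to the left by (T2) gives $mgm'\sim\ux^{\gamma-\lE(g)}g$. If also $\gamma\in\lE(g')+\NN^n$ and $\eta$ is the maximum of $\lE(g)$ and $\lE(g')$, then (T3) gives
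\[
\ux^{\gamma-\lE(g)}g\sim\ux^{\gamma-\eta}\ux^{\eta-\lE(g)}g\sim\ux^{\gamma-\eta}\ux^{\eta-\lE(g')}g'\sim\ux^{\gamma-\lE(g')}g'.
\]

Now let $0\ne f\in\langle S\cup I\rangle\cap\K[\ux]$ and choose $\gamma$ minimal with $f\in U_\gamma+I_\gamma$. If $f\in U_\gamma$, then $f=\rho(f)\in Z_\gamma$, contrary to minimality. Hence $f\in c\,\ux^\beta g+U_\gamma$ with $c\ne0$, $g\in I$ and $\beta+\lE(g)=\gamma$. Applying $\rho$ shows that $\lE(f)=\gamma\in L(I)$.
\end{proof}

\begin{alg}[Completion to a PBW-reduction datum]\label{a1}\ \\
\textbf{Input:} A commutation system $(S,\prec)$ and a finite set $I_0\subseteq T$.\\
\textbf{Output:} A PBW-reduction datum of $T/\langle S\cup I_0\rangle$.
\begin{enumerate}
\item Set $I:=\rho(I_0)\setminus\{0\}$.
\item While there is an untreated pair of type (T1)--(T3), form its test polynomial. Cancel leading terms by multiples of $\rho(\ux^\beta g)$, $g\in I$, as long as possible. Add the remainder to $I$ if it is nonzero.
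\item Return $(S,I,\prec)$.
\end{enumerate}
\end{alg}

\begin{thm}\label{data}
Algorithm~\ref{a1} terminates and is correct.
\end{thm}

\begin{proof}
Each new element enlarges $L(I)$, so Dickson's lemma gives termination. The ideal $\langle S\cup I\rangle$ never changes. Once a pair has been treated, its test polynomial lies in $Z_\gamma$. So Proposition~\ref{test} applies at the end.
\end{proof}

\subsection{Dimension}

In this subsection $A$ is a PBW-reduction-algebra and modules are finitely generated. We write $\dim$ for the Gelfand--Kirillov dimension, with $\dim0=-\infty$. A nonzero module is \emph{pure} if all its nonzero submodules have the same dimension.

There is a computable $\omega\in\NN_{>0}^n$ such that all monomials of $d_{ij}$ have $\omega$-degree less than $\omega_i+\omega_j$ \citep[proof of Lemma~2.12]{RS}. The graded algebra of the $\omega$-filtration is a quotient of a quantum affine space. Hence a good $\omega$-filtration of $N\ne0$ satisfies $\dim_\K F_kN\sim e(N)k^{\dim N}$, where $e(N)>0$ does not depend on the good filtration.

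\begin{lem}\label{dim}
Let $N'\subseteq N$ be $A$-modules and let $\fa,\fb$ be ideals generated by central elements.
\begin{enumerate}
\item We have $\dim N=\max\{\dim N',\dim N/N'\}$, and $\dim N$ is computable.
\item If a central element $a$ is injective on $N$, then $\dim N/aN\le\dim N-1$.
\item We have $\dim N/\fa\fb N\le\max\{\dim N/\fa N,\dim N/\fb N\}$.
\item We have $\dim N'/\fa N'\le\dim N/\fa N$. If $A/\fa$ is commutative, then also $\Supp N'/\fa N'\subseteq\Supp N/\fa N$.
\end{enumerate}
\end{lem}

\begin{proof}
Hilbert functions are additive for induced filtrations. This gives the formula in (1), and (2) because $e(aN)=e(N)$. To compute $\dim N$, apply Theorem~\ref{data} to the ordering that compares $\omega$-degrees first, compute a Gr\"obner basis, and take the dimension of the resulting monomial module. Part (3) holds because $\fb N/\fa\fb N$ is a quotient of a finite sum of copies of $N/\fa N$. The Artin--Rees lemma holds for centrally generated ideals. So $N'/\fa N'$ is a subquotient of some $N/\fa^kN$. The latter is an iterated extension of quotients of sums of copies of $N/\fa N$, which gives (4).
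\end{proof}

The graded algebra above is connected and Noetherian, and it has enough normal elements. So $A$ has an Auslander dualizing complex whose canonical dimension is the Gelfand--Kirillov dimension \citep[Corollary~6.9]{YZ}. Gabber's maximality principle \citep[Theorem~2.19]{YZ}, applied to the union of a chain, therefore gives the following.

\begin{thm}[Gabber, Yekutieli--Zhang]\label{max}
Let $N_0\subseteq N_1\subseteq\cdots$ be finitely generated pure $A$-modules of dimension $d$ with $\dim N_k/N_0\le d-2$ for all $k$. Then the chain is stationary.
\end{thm}

\section{Intersections of weight filtrations}\label{s2}

In this section $A$ is a PBW-reduction-algebra and $M=A^E/L$ is a finitely presented module. A \emph{weight vector} is a vector $\bu\in\ZZ^n$ such that every monomial of $d_{ij}$ has $\bu$-degree at most that of $x_ix_j$. The words of $\bu$-degree at most $k$ span $F_k^\bu A$. We fix weight vectors $\bu_1,\dots,\bu_r$ with $r\ge2$.

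\subsection{Rees algebras and lattices}

For $p\in\ZZ^r$ let $F_pA$ be spanned by the words whose $\bu_l$-degree is at most $p_l$ for all $l$. With central variables $z_1,\dots,z_r$ put
\[
R=\bigoplus_{p\in\ZZ^r}F_pA\,\uz^p\subseteq A[\uz^{\pm1}],\qquad \zeta=z_1\cdots z_r,\qquad \hat z_l=\zeta/z_l,\qquad J=(\hat z_1,\dots,\hat z_r)\subseteq R.
\]
The algebra $R$ is generated by the $z_l$ and the elements $X_i=x_i\prod_lz_l^{(\bu_l)_i}$.

\begin{dfn}
A \emph{lattice} is a finitely generated $\ZZ^r$-graded $R$-submodule $\cN\subseteq M[\uz^{\pm1}]$. There is a unique submodule $N\subseteq M$ with $\cN[\zeta^{-1}]=N[\uz^{\pm1}]$, and we call $\cN$ a lattice \emph{of} $N$. Its \emph{closure} is $\ol\cN=\bigcap_l\cN[\hat z_l^{-1}]$.
\end{dfn}

Lattices of $N$ are the Rees modules of good multifiltrations of $N$. Each of two lattices of $N$ is mapped into the other by a power of $\zeta$. The same then holds for their closures. Hence finite generation of $\ol\cN$ depends only on $N$.

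\begin{lem}\label{comp}
The algebra $R$ is a PBW-reduction-algebra with a computable datum. For lattices $\cN,\cN'$ and a monomial $a$ in the $z_l$, one can compute a presentation of $\cN$, decide whether $\cN\subseteq\cN'$, and compute $\cN\cap\cN'[a^{-1}]$.
\end{lem}

\begin{proof}
Homogenize the relations $S$ and add the relations that make the $z_l$ central. This is a commutation system for the ordering that compares $X$-exponents by $\prec$ and then $z$-exponents lexicographically. Adding the homogenized elements of $I$ defines an algebra $R'$ with $R'[\zeta^{-1}]=A[\uz^{\pm1}]$. So $R$ is $R'$ modulo $\zeta$-torsion. The kernels of the powers of $\zeta$ are computed by syzygies. They form an ascending chain which is constant from its first repetition on. Theorem~\ref{data} provides data for $R'$ and $R$.

Saturating the homogenized generators of $L$ in the same way presents the image $\cM$ of $R^E$ in $M[\uz^{\pm1}]$. Every lattice lies in some $\zeta^{-k}\cM\cong\cM$. This reduces presentations, inclusions and intersections to Gr\"obner basics. Finally, the modules $C_k=\cN\cap a^{-k}\cN'$ satisfy $C_{k+1}=\cN\cap a^{-1}C_k$. So they reach their union at the first repetition.
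\end{proof}

\begin{lem}\label{latdim}
Let $\cN$ be a lattice of $N$. Then $\dim\cN=\dim N+r$, and $\cN$ is pure if $N$ is. If $\tilde R$ is generated by $R$ and finitely many Laurent monomials in the $z_l$, then $\dim_{\tilde R}\tilde R\cN\le\dim N+r$.
\end{lem}

\begin{proof}
Let $W_k\subseteq A$ be spanned by the words of length at most $k$, and let $g_i\uz^{p_i}$ generate $\cN$. Products of at most $k$ generators of $\tilde R$ send these elements into the span of the spaces $W_kg_i\uz^p$ with $|p|=O(k)$. This gives the upper bounds.

Let $0\ne f\in\cN$ have lexicographically leading coefficient $m\in N$. Choose $c\geq0$ with $x_i\zeta^c\in R$ for all $i$. Let $a$ run through words of length at most $k$ such that the $am$ form a basis of $W_km$, and let $p\in\{0,\dots,k\}^r$. The elements $a\zeta^{ck}\uz^pf$ have linearly independent leading terms. They arise from $f$ by applying $O(k)$ generators of $R$. Hence $\dim Rf\ge\dim Am+r$. This gives purity. It also gives the lower bound, since $\dim Ag_i=\dim N$ for some $i$.
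\end{proof}

For a lattice $\cN$ of $N$ put
\[
\delta(N)=\dim\cN/J\cN.
\]
Two lattices of $N$ embed into each other. So by Lemma~\ref{dim}(4) this number depends only on $N$, and it does not increase on passing to submodules. By Lemmas~\ref{dim}(2) and~\ref{latdim} it is at most $\dim N+r-1$.

\begin{dfn}
A module $N\ne0$ is \emph{excessive} if $\delta(N)=\dim N+r-1$.
\end{dfn}

Lemmas~\ref{dim}(1) and~\ref{comp} allow us to decide whether a given module is excessive.

\subsection{A finiteness criterion}

For each $l$ let a finite set $G_l\subseteq M\times\ZZ$ be given. It defines a good filtration
\[
F^l_\bullet=\sum_{(g,s)\in G_l}F^{\bu_l}_{\bullet-s}A\cdot g
\]
of a submodule of $M$. Let $N$ be the intersection of these $r$ submodules. Let $\cM_l$ be the lattice generated by the $gz_l^s$ with $(g,s)\in G_l$. The Rees module of the intersection multifiltration is
\[
\cI=\bigoplus_{p\in\ZZ^r}\bigl(F^1_{p_1}\cap\dots\cap F^r_{p_r}\bigr)\uz^p=\bigcap_l\cM_l[\hat z_l^{-1}].
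\]
This multifiltration is \emph{good} if $\cI$ is finitely generated over $R$. Put
\begin{equation}\label{chain}
\cN_k=\hat z_r^{-k}\cM_r\cap\cI\qquad(k\ge0).
\end{equation}

\begin{lem}\label{ch}
The $\cN_k$ form an ascending chain of computable lattices of $N$ with union $\cI$, and $\cN_{k+1}=\hat z_r^{-1}\cN_k\cap\cI$. Moreover, $\cI$ is finitely generated if and only if $\ol{\cN_0}$ is.
\end{lem}

\begin{proof}
Computability follows from Lemma~\ref{comp}. The other claims on the chain follow from $\cI[\zeta^{-1}]=N[\uz^{\pm1}]$ and $\hat z_r\cI\subseteq\cI\subseteq\cM_r[\hat z_r^{-1}]$. Choose $c$ such that $\zeta^c(\cM_l\cap N[\uz^{\pm1}])\subseteq\cN_0$ for all $l$. Then $\zeta^c\cI\subseteq\ol{\cN_0}\subseteq\cI$, which gives the last claim.
\end{proof}

We write $N_{\le j}$ for the largest submodule of $N$ of dimension at most $j$.

\begin{thm}\label{crit}
The following are equivalent.
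\begin{enumerate}
\item The multifiltration $F^1\cap\dots\cap F^r$ is good.
\item No submodule of $N$ is excessive.
\item No cyclic submodule of $N$ is excessive.
\item None of the modules $N_{\le j}$ is excessive.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and let $0\ne N'\subseteq N$. Then $\cL=\cI\cap N'[\uz^{\pm1}]$ is a lattice of $N'$ with $\ol\cL=\cL$. Let $i\ne j$ and suppose that $z_jm=z_im'$ with $m,m'\in\cL$. Every $\hat z_l$ is divisible by $z_i$ or $z_j$, so $m/z_i=m'/z_j\in\ol\cL=\cL$. Thus $z_j$ is injective on $\cL/z_i\cL$, and $\dim\cL/(z_i,z_j)\cL\le\dim\cL-2$. The product of the ideals $(z_i,z_j)$, $i<j$, lies in $J$, because each of its monomial generators omits at most one variable. Lemma~\ref{dim}(3) gives $\delta(N')\le\dim N'+r-2$. This proves (2), and (3) is a special case.

Suppose that $N_{\le j}=\sum_iAg_i$ is excessive. Using the lattice $\sum_iRg_i$ we see that $\delta(N_{\le j})\le\max_i\delta(Ag_i)$. As $\dim Ag_i\le\dim N_{\le j}$, some $Ag_i$ is excessive. So (3) implies (4).

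Assume (4). We show by induction on $j$ that lattices of $N_{\le j}$ have finitely generated closure. Then (1) follows from Lemma~\ref{ch}. We may assume that $P=N_{\le j}/N_{\le j-1}$ is nonzero, and hence pure of dimension $j$. Let $\cL$ be a lattice of $N_{\le j}$ and let $\cP$ be its image in $P[\uz^{\pm1}]$. By (4),
\[
\delta(P)=\dim\cP/J\cP\le\dim\cL/J\cL\le j+r-2.
\]
Any lattice $\cP'$ between $\cP$ and $\ol\cP$ is pure of dimension $j+r$ by Lemma~\ref{latdim}. It satisfies $J^k\cP'\subseteq\cP$ for some $k$. Therefore
\[
\dim\cP'/\cP\le\dim\cP'/J^k\cP'\le\delta(P)\le j+r-2.
\]
By Theorem~\ref{max}, applied to $R$, ascending chains of such lattices are stationary. So $\ol\cP$ is finitely generated. The kernel of $\ol\cL\to\ol\cP$ is the closure of the lattice $\cL\cap N_{\le j-1}[\uz^{\pm1}]$, which is finitely generated by induction. Hence so is $\ol\cL$.
\end{proof}

\begin{alg}[Deciding goodness of an intersection of good filtrations]\label{a2}\ \\
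\textbf{Input:} $A$, weight vectors $\bu_1,\dots,\bu_r$, a module $M$ and sets $G_1,\dots,G_r$ as above.\\
\textbf{Output:} Generators of $\cI$, or an element $g\in N$ such that $Ag$ is excessive.
\begin{enumerate}
\item Compute $R$ and $\cN_0$. Fix an enumeration $g_0,g_1,\dots$ of $N$.
\item For $k=0,1,\dots$ do the following.
\begin{enumerate}
\item Compute $\cN_{k+1}$. If $\cN_{k+1}=\cN_k$, return homogeneous generators of $\cN_k$.
\item If $Ag_k$ is excessive, return $g_k$.
\end{enumerate}
\end{enumerate}
\end{alg}

\begin{cor}\label{dec}
Algorithm~\ref{a2} terminates on every input. It returns generators of $\cI$ if and only if $F^1\cap\dots\cap F^r$ is good.
\end{cor}

\begin{proof}
By Lemma~\ref{ch}, the equality $\cN_{k+1}=\cN_k$ implies $\cN_k=\cI$, and it occurs if and only if $\cI$ is finitely generated. By Theorem~\ref{crit}, some $Ag_k$ is excessive if and only if $\cI$ is not finitely generated.
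\end{proof}

\begin{rem}
If the modules $N_{\le j}$ are available, then Theorem~\ref{crit}(4) replaces the enumeration by finitely many tests. For pure $N$ one test suffices. The chain \eqref{chain} commutes with field extensions. So input over $\CC$ may be treated over any computable subfield containing its coefficients.
\end{rem}

\section{Induced $\bw$-weight filtrations on $F_0^\bv A$-submodules}\label{s3}

In this section $r=2$, $\bu_1=\bw$ and $\bu_2=\bv$. We write $z=z_1$ and $h=z_2$, so that $J=(z,h)$. A superscript $q$ denotes the part of $h$-degree $q$. The algebra $B=F_0^\bv A$ is filtered by $F_\bullet B=F_{\bullet,0}A$, and its Rees algebra is $R^0$. Assumption~3.1(5) of \citet{RS} says that $F_\bullet B=F^\bw_\bullet A\cap B$. So our setting contains theirs.

Let $F_\bullet M$ be a good $\bw$-filtration of $M$ and let $V\subseteq M$ be a finitely generated $B$-submodule. Put $V_q=F_q^\bv A\cdot V$. We apply Section~\ref{s2} to $F^1_\bullet=F_\bullet M$ and $F^2_\bullet=V_\bullet$. Then $N=AV$ and
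\[
\cI^q=\bigoplus_p(F_pM\cap V_q)z^ph^q.
\]
The filtration $F_\bullet V=F_\bullet M\cap V$ is \emph{good} if $F_\bullet V=\sum_{g\in G}F_{\bullet-t_g}B\cdot g$ for a finite set $G\subseteq V$ and integers $t_g$. This means that the $gz^{t_g}$ generate $\cI^0$ over $R^0$.

\subsection{Arbitrary weight vectors}

\begin{lem}\label{piece}
For a lattice $\cN$ and $q\in\ZZ$, the $R^0$-module $\cN^q$ is Noetherian and has computable homogeneous generators. The ring $R^0$ is Noetherian.
\end{lem}

\begin{proof}
Every $R^0$-submodule $P\subseteq\cN^q$ equals $RP\cap\cN^q$. This gives the Noetherian property, and the same argument applies to $R^0$. It remains to find generators of each $R^q$. Among the exponents of standard monomials in $z,h,X_1,\dots,X_n$ of $h$-degree $q$, take those that are componentwise minimal. They are the minimal nonnegative solutions of a linear Diophantine equation, so they form a computable finite set. Up to a nonzero scalar and smaller monomials of the same degree, any standard monomial of $h$-degree $q$ is the product of one of $h$-degree $0$ and a minimal one. Induction on the well-ordering shows that the minimal ones generate $R^q$.
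\end{proof}

\begin{alg}[Generators of a good induced filtration]\label{a3}\ \\
\textbf{Input:} $A$, any weight vectors $\bw,\bv$, and $F_\bullet M$, $V$ as above.\\
\textbf{Output:} Pairs $(g,t_g)$ with $F_\bullet V=\sum_gF_{\bullet-t_g}B\cdot g$.
\begin{enumerate}
\item For $k=0,1,\dots$ compute $\cN_k$, $\cN_{k+1}$ and generators $gz^{t_g}$ of $\cN_{k+1}^0$.
\item As soon as all these generators lie in $\cN_k$, return the pairs $(g,t_g)$.
\end{enumerate}
\end{alg}

\begin{thm}\label{semi}
Algorithm~\ref{a3} terminates if and only if $F_\bullet V$ is good, and its output is then correct.
\end{thm}

\begin{proof}
Here $\hat z_2=z$ has $h$-degree $0$. So Lemma~\ref{ch} gives $\cN_{k+1}^0=z^{-1}\cN_k^0\cap\cI^0$ and $\bigcup_k\cN_k^0=\cI^0$. Hence $\cN_{k+1}^0=\cN_k^0$ if and only if $\cN_k^0=\cI^0$. By Lemma~\ref{piece} this holds for some $k$ if and only if $\cI^0$ is finitely generated.
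\end{proof}

Goodness of the bifiltration implies goodness of $F_\bullet V$. The converse fails in general.

\begin{exa}\label{diff}
Let $A=\K[x_1,x_2,x_3]$, $\bw=(1,1,1)$ and $\bv=(0,1,1)$. Filter $M=A/(x_2^2-x_3x_1^2)$ by degree and take $V=B\cdot1\cong\K[x_1]$. Since $\K[x_1]$ embeds into $\operatorname{Gr}M=A/(x_3x_1^2)$, the filtration $F_\bullet V$ is the degree filtration, and it is good. On the other hand $R\cdot1=R/(zX_2^2-hX_3X_1^2)$. So $\delta(M)=3=\dim M+1$, and $M=AV$ is excessive.
\end{exa}

\subsection{Euler pairs}

\begin{dfn}\label{euler}
We call $(\bw,\bv)$ an \emph{Euler pair} if $\K$ has characteristic zero, $R/zR$ is commutative, and the following holds. There are homogeneous $\alpha_i,\beta_i\in R$ with $\deg_h\alpha_i=-\deg_h\beta_i\ne0$ such that $\theta=\sum_i\alpha_i\beta_i$ satisfies
\[
z^{-1}[\theta,X_j]\equiv \bv_jX_j\pmod J\qquad(1\le j\le n).
\]
\end{dfn}

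\begin{exa}\label{D}
Let $X$ be a smooth affine variety in characteristic zero with a global coordinate system $t_1,\dots,t_m$, $\partial_1,\dots,\partial_m$, and let $Y=\{t_1=\dots=t_c=0\}$. Every smooth subvariety of a smooth variety is locally of this form. Choose generators of $\mathcal O(X)$ that include $t_1,\dots,t_c$. Together with the $\partial_i$ they present $D=\cD_X(X)$ as a PBW-reduction-algebra \citep[Example~1.17]{RS}.

Let $\bw$ be $1$ on the $\partial_i$ and $0$ on functions. Let $\bv$ be $-1$ on $t_1,\dots,t_c$, $1$ on $\partial_1,\dots,\partial_c$, and $0$ on the other generators. These vectors define the order filtration and the $V$-filtration along $Y$. With $I_Y^k=\mathcal O(X)$ for $k\le0$ we have
\[
F_{p,q}D=\bigoplus_{|\beta|\le p}I_Y^{\beta_1+\dots+\beta_c-q}\partial^\beta=F_pD\cap V_qD.
\]
Commutators lower the order, so $R/zR$ is commutative. Put $\vartheta=\sum_{i\le c}t_i\partial_i$ and
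\[
\theta=-\vartheta z=-\sum_{i\le c}(t_ih^{-1})(\partial_izh).
\]
We have $[\vartheta,t_i]=t_i$ and $[\vartheta,\partial_i]=-\partial_i$ for $i\le c$, $[\vartheta,\partial_i]=0$ for $i>c$, and $[\vartheta,f]\in I_Y$ for every function $f$. So $(\bw,\bv)$ is an Euler pair. Likewise the order filtration on a Weyl algebra forms an Euler pair with every weight vector $(-\mathbf k,\mathbf k)$, $\mathbf k\in\ZZ^m$, using $\vartheta=\sum_i\mathbf k_it_i\partial_i$.
\end{exa}

From now on $(\bw,\bv)$ is an Euler pair. Then $C=R/J$ is a commutative affine algebra. On it, $z^{-1}[\theta,-]$ induces the derivation that multiplies a homogeneous element by its $h$-degree. For a lattice $\cN$ of a module $N$ put
\[
\Sigma(N)=\Supp_C\cN/J\cN.
\]
By Lemma~\ref{dim}(4) this closed set depends only on $N$. Its dimension is $\delta(N)$.

We use the integrability theorem of \citet[Theorem~II]{Gabber} in the following form. Let $\tilde R$ be a $\mathbb Q$-algebra with a central non-zero-divisor $z$ such that $\tilde R/z\tilde R$ is commutative and Noetherian. Let $P$ be a finitely generated $\tilde R$-module on which $z$ is injective. Then the radical of the annihilator of $P/zP$ is closed under the bracket $\{f,g\}=z^{-1}[f,g]\bmod z$. The same then holds for each minimal prime $\fq$ of $P/zP$. Indeed, take $e\notin\fq$ in all other minimal primes and note that $\{ef,eg\}\equiv e^2\{f,g\}$ modulo $\fq$ for $f,g\in\fq$.

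\begin{prp}\label{key}
Let $N$ be a finitely generated $A$-module. If $\fp\in\Sigma(N)$ satisfies $\dim C/\fp=\dim N+1$, then $\theta\notin\fp$.
\end{prp}

\begin{proof}
Let $\cN$ be a lattice of $N$ and put $d=\dim N+2$. Since $\delta(N)\le d-1$, the prime $\fp$ is minimal in $\Sigma(N)$.

By a \emph{chart} we mean a basis $\{a,b\}$ of the group of Laurent monomials in $z,h$ such that $z,h\in\K[a,b]$. Its \emph{successors} are the charts $\{a,b/a\}$ and $\{a/b,b\}$. Put $\cN[a,b]=\K[a,b]\cdot\cN$. This is a finitely generated module over the PBW-reduction-algebra $R[a,b]\subseteq A[z^{\pm1},h^{\pm1}]$. The module
\[
Q_{a,b}=\cN[a,b]/(a,b)\cN[a,b]
\]
is a quotient of $\cN/J\cN$. Call the chart \emph{admissible} if $\fp\in\Supp_CQ_{a,b}$. The chart $\{z,h\}$ is admissible.

\emph{Step 1: Some admissible chart has no admissible successor.} Otherwise there is an infinite sequence of admissible charts $\{a_k,b_k\}$, each a successor of the previous one. The modules $Q_{a_k,b_k}$ are successive quotients of $\cN/J\cN$. So they equal a fixed module $Q_\infty$ for large $k$, and $\dim Q_\infty\ge d-1$.

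On passing to a successor, the exponents $(i,j)$ of a Laurent monomial become $(i+j,j)$ or $(i,i+j)$. As long as their signs remain opposite, $|i|+|j|$ decreases. Hence every Laurent monomial or its inverse lies in $\K[a_k,b_k]$ for large $k$.

Consider homogeneous elements $m_i\lambda_i\in\cN$, with $m_i\in N$ and Laurent monomials $\lambda_i$, whose classes in $Q_\infty$ are linearly independent. We claim that the $m_i$ are linearly independent. Suppose that $\sum_ic_im_i=0$, and discard the indices with $c_i=0$. For large $k$ there is some $\lambda$ among the $\lambda_i$ such that all $\lambda/\lambda_i$ lie in $\K[a_k,b_k]$. Reducing
\[
\sum_ic_i(\lambda/\lambda_i)\,m_i\lambda_i=0
\]
modulo $(a_k,b_k)$ gives a nontrivial relation among the classes with $\lambda_i=\lambda$. This proves the claim. Apply it to elements obtained from homogeneous generators of $\cN$ by words of bounded length in the $X_j$. It shows that $Q_\infty$ grows no faster than $N$. So $\dim Q_\infty\le d-2$, a contradiction.

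\emph{Step 2: A prime over $\fp$.} Let $\{a,b\}$ be as in Step~1, and put $\cN'=\cN[a,b]$ and $\fm=(a,b)$. Then
\[
G=\bigoplus_{k\ge0}\fm^k\cN'/\fm^{k+1}\cN'
\]
is a finitely generated graded module over a polynomial ring $C[\xi_a,\xi_b]$, where $\xi_a,\xi_b$ act as $a,b$. Since $\cN'\cong a^k\cN'\subseteq\fm^k\cN'$, Lemma~\ref{dim}(4) shows that $\fp$ lies in the support of every graded piece of $G$. So $\xi_a$ and $\xi_b$ are not both nilpotent on $G_\fp$. By symmetry we may assume that $G_\fp[\xi_a^{-1}]\ne0$. Put
\[
y=b/a,\qquad\cN''=\cN[a,y]=\bigcup_ka^{-k}\fm^k\cN'.
\]
The degree zero part of $G[\xi_a^{-1}]$ is $Q=\cN''/a\cN''$, so $Q_\fp\ne0$. With an indeterminate $\eta$ acting as $y$, the $C[\eta]$-module $Q$ is a quotient of $(\cN/J\cN)[\eta]$. Moreover $(Q/\eta Q)_\fp=0$, because $\{a,y\}$ is not admissible.

Choose $\fq\in\Supp_{C[\eta]}Q$ with $\fq\cap C\subseteq\fp$. As $\fq\cap C\in\Sigma(N)$, minimality gives $\fq\cap C=\fp$. We have $\eta\notin\fq$, since otherwise $\fq\in\Supp Q/\eta Q$. Now $Q$ is a quotient of $\cN''/z\cN''$. So Lemmas~\ref{latdim} and~\ref{dim}(2) give
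\begin{equation}\label{eq}
d-1=\dim C/\fp\le\dim C[\eta]/\fq\le\dim\cN''/z\cN''\le d-1.
\end{equation}
In particular $\fq\ne\fp[\eta]$, and $\fq$ is minimal in $\Supp Q$. Hence $\fq$ is homogeneous for the $h$-degree, where $\eta$ has degree $\deg_hy$.

\emph{Step 3: Integrability.} Let the polynomial ring $\tilde R=R[\eta',\eta]$ act on $\cN''$ through $\eta'\mapsto a$ and $\eta\mapsto y$. We have $C[\eta]=\tilde R/(z,h,\eta')$. By \eqref{eq}, the preimage of $\fq$ in $\tilde R/z\tilde R$ is a minimal prime of $\cN''/z\cN''$. By Gabber's theorem it is closed under the bracket.

Suppose that $\theta\in\fp$. Then $\fq$ is stable under the derivation $\Delta$ of $C[\eta]$ induced by $\{\theta,-\}$. For homogeneous $f\in C$ it is given by $\Delta(f\eta^j)=\deg_h(f)f\eta^j$. Being homogeneous, $\fq$ is also stable under $\Delta+\deg_h(y)\,\eta\partial_\eta$.

We have $\deg_hy\ne0$. Otherwise $y=z^{\pm1}$, because $y$ is part of a basis. But $z$ is a nonconstant monomial in $a$ and $ay$, so its $a$-exponent in the basis $\{a,y\}$ is positive.

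Thus $\fq$ is stable under $\eta\partial_\eta$. In characteristic zero this means that $\fq$ is spanned by elements $f\eta^j$ with $f\in C$. Since $\eta\notin\fq$, we get $\fq=\fp[\eta]$. This contradicts Step~2.
\end{proof}

\begin{thm}\label{main}
Let $(\bw,\bv)$ be an Euler pair, for instance the order and $V$-filtration along a smooth subvariety. Let $F_\bullet M$ be a good $\bw$-filtration and $V\subseteq M$ a finitely generated $F_0^\bv A$-submodule. The following are equivalent.
\begin{enumerate}
\item The filtration $F_\bullet M\cap V$ is good.
\item The bifiltration $(F_pM\cap V_q)_{p,q}$ is good.
\item No submodule of $AV$ is excessive.
\end{enumerate}
In particular, goodness of $F_\bullet V$ depends only on the $A$-module $AV$, and Algorithm~\ref{a2} decides it. In the good case, its output yields generators of $F_\bullet M\cap V_q$ for every $q$.
\end{thm}

\begin{proof}
Conditions (2) and (3) are equivalent by Theorem~\ref{crit}, and (2) implies (1) by Lemma~\ref{piece}. The final claims follow from the equivalences, Corollary~\ref{dec} and Lemma~\ref{piece}.

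Assume (1), and suppose that $N'\subseteq AV$ is excessive. Choose $\fp\in\Sigma(N')$ with $\dim C/\fp=\dim N'+1$. By Proposition~\ref{key} we have $\theta\notin\fp$. So there are homogeneous $\alpha,\beta\in R$ with classes outside $\fp$ whose $h$-degrees are $e$ and $-e$ for some $e>0$.

Put $\cI'=\cI\cap N'[z^{\pm1},h^{\pm1}]$. For $q\le0$, multiplication by $h^{-q}$ embeds $(\cI')^q$ into the Noetherian $R^0$-module $\cI^0$. Hence there is a lattice $\cL\subseteq\cI'$ of $N'$ with $\cL^q=(\cI')^q$ for $-e<q\le0$. In these degrees $h$ is injective on $\cL/z\cL$. Indeed, if $m\in\cL^q$ and $hm=zm'$ with $m'\in\cL$, then
\[
z^{-1}m=h^{-1}m'\in\ol\cL^{\,q}\subseteq(\cI')^q=\cL^q.
\]

On the other hand, the preimage $\fp'$ of $\fp$ in $R/zR$ contains $h$ and lies in the support of $\cL/z\cL$. This support has dimension at most $\dim N'+1$. So $\fp'$ is a minimal prime of $\cL/z\cL$, and hence the annihilator of a homogeneous element. Multiply that element by a suitable power of $\alpha$ or $\beta$. The result is nonzero, is killed by $h$, and has $h$-degree $q$ with $-e<q\le0$. This contradiction proves (3).
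\end{proof}

\subsection{Holonomic modules}

In this subsection $\K=\CC$, and $D$, $Y$, $\vartheta$ are as in Example~\ref{D}. Following \citet[Definition~1.1]{Laurent15}, a holonomic $D$-module $M$ is \emph{regular along} $Y$ if for every $g\in M$ there is some $k$ such that
\begin{equation}\label{reg}
\vartheta^kg\in(F_{k-1,0}D+F_{k,-1}D)\,g.
\end{equation}
We use two classical facts on holonomic modules. Nonzero ones are pure of dimension $\dim X$, by Bernstein's inequality. Every element $g$ has a $b$-function, that is, a monic polynomial $b$ with $b(\vartheta)g\in V_{-1}D\cdot g$ \citep{KK}.

\begin{cor}\label{hol}
For a holonomic $D$-module $M$ with a good filtration $F_\bullet M$, the following are equivalent.
\begin{enumerate}
\item $F_\bullet M\cap V$ is good for some finitely generated $V_0D$-submodule $V$ with $DV=M$.
\item $F_\bullet M\cap V$ is good for every finitely generated $V_0D$-submodule $V$.
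\item $\delta(M)\le\dim X$.
\item $M$ is regular along $Y$.
\end{enumerate}
\end{cor}

\begin{proof}
By purity and the monotonicity of $\delta$, condition (3) says that no submodule of $M$ is excessive. So (1), (2) and (3) are equivalent by Theorem~\ref{main}.

Condition \eqref{reg} says that $\theta^k$ kills the cyclic $C$-module $Rg/Jg$. Thus (4) means that $\theta$ vanishes on $\Sigma(Dg)$ for all $g\in M$. In that case no $Dg$ is excessive by Proposition~\ref{key}, and (3) follows from Theorem~\ref{crit}.

Conversely, assume (3) and let $g\in M$. By Theorem~\ref{crit} the closure $\cL$ of $Rg$ is a lattice of $Dg$, and $\ol\cL=\cL$. Let $g'z^ph^q\in\cL$ and let $b$ be a $b$-function of $g'$, of degree $k$. The element $b(\vartheta)g'z^{p+k}h^{q-1}$ lies in $\cL[h^{-1}]$, because $b(\vartheta)z^k\in R$. It lies in $\cL[z^{-1}]$, because $b(\vartheta)g'\in V_{-1}D\cdot g'$. Hence it lies in $\cL$. As $b(\vartheta)z^k\equiv(-\theta)^k$ modulo $zR$, we obtain $\theta^kg'z^ph^q\in J\cL$. So $\theta$ is nilpotent on $\cL/J\cL$ and vanishes on $\Sigma(Dg)$.
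\end{proof}

\begin{exa}\label{irr}
Let $X$ be the affine line, $Y=\{0\}$ and $M=D/DP$ with $P=t^2\partial+1$. The homogenization
\[
Pz=h(th^{-1})^2(\partial zh)+z
\]
is nonzero in the domains $R/zR$ and $R/hR$. So $R/R\cdot Pz$ has no $zh$-torsion and is a lattice of $M$. Since $Pz\in J$, we have $\delta(M)=\dim C=2>\dim X$. Hence $F_\bullet M\cap V$ is not good for any good filtration $F_\bullet M$ and any finitely generated $V_0D$-submodule $V$ generating $M$. On such input Algorithm~4.12 of \citet{RS} does not terminate, whereas Corollary~\ref{hol} gives the answer by one dimension computation.
\end{exa}

\begin{thebibliography}{99}

\bibitem[Apel(2000)]{Apel}
Apel, J., 2000. Computational ideal theory in finitely generated extension rings. Theoret. Comput. Sci. 244, 1--33.

\bibitem[Arcadias(2010)]{Arcadias}
Arcadias, R., 2010. Multidegree for bifiltered $D$-modules. arXiv:1006.2298.

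\bibitem[Bergman(1978)]{Bergman}
Bergman, G.~M., 1978. The diamond lemma for ring theory. Adv. in Math. 29, 178--218.

\bibitem[Castro-Jim\'enez and Granger(2005)]{CG}
Castro-Jim\'enez, F.~J., Granger, M., 2005. A flatness property for filtered $D$-modules. arXiv:math/0505465.

\bibitem[Gabber(1981)]{Gabber}
Gabber, O., 1981. The integrability of the characteristic variety. Amer. J. Math. 103, 445--468.

\bibitem[Grothendieck(1968)]{SGA2}
Grothendieck, A., 1968. Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2). North-Holland, Amsterdam.

\bibitem[Kashiwara and Kawai(1980)]{KK}
Kashiwara, M., Kawai, T., 1980. Second microlocalization and asymptotic expansions. In: Lecture Notes in Physics 126. Springer, pp. 21--76.

\bibitem[Laurent(1987)]{Laurent87}
Laurent, Y., 1987. Polygone de Newton et $b$-fonctions pour les modules microdiff\'erentiels. Ann. Sci. \'Ecole Norm. Sup. (4) 20, 391--441.

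\bibitem[Laurent(2015)]{Laurent15}
Laurent, Y., 2015. Regularity of a $D$-module along a submanifold. arXiv:1502.02579.

\bibitem[L\H{o}rincz and Perlman(2026)]{LP}
L\H{o}rincz, A.~C., Perlman, M., 2026. Calculating Hodge and weight filtrations on localizations. arXiv:2609.36180.

\bibitem[Rottner and Schulze(2018)]{RS}
Rottner, C., Schulze, M., 2018. Gr\"obner basics for mixed Hodge modules. arXiv:1809.10473.

\bibitem[Sabbah(1987)]{Sabbah}
Sabbah, C., 1987. Proximit\'e \'evanescente I. La structure polaire d'un $\cD$-module. Compositio Math. 62, 283--328.

\bibitem[Saito(1988)]{Saito}
Saito, M., 1988. Modules de Hodge polarisables. Publ. Res. Inst. Math. Sci. 24, 849--995.

\bibitem[Yekutieli and Zhang(1999)]{YZ}
Yekutieli, A., Zhang, J.~J., 1999. Rings with Auslander dualizing complexes. J. Algebra 213, 1--51.

\end{thebibliography}
\end{document}
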